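\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\title{Duality at large scale: self-dual maps, their enumeration and hyperelliptic Brownian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\tdef}[1]{\emph{#1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\defect}{\operatorname{def}}
\newcommand{\dev}{d^{\mathrm{ev}}}
\newcommand{\ddi}{d^{\diamond}}

\begin{document}
\maketitle

\begin{abstract}
Self-dual rooted planar maps were counted by Kitaev, de Mier and Noy, and Fang showed that the non-separable ones correspond to the fixed points of natural involutions on $\beta(1,0)$-trees and on synchronized Tamari intervals. We determine the shape of a large self-dual map, in every genus. We prove that there are asymptotically $\frac{2^g}{(2g+1)!\sqrt{\pi}}\,n^{2g-3/2}12^n$ self-dual rooted maps of genus $g$ with $2n$ edges, and that for almost all of them the self-duality is a hyperelliptic involution. A uniform such map, with its graph distance divided by $(8n/9)^{1/4}$, converges to the double cover of the Brownian sphere branched at $2g+2$ independent points. The self-duality converges to the exchange of the two sheets. We also prove the corresponding limit theorem for self-dual non-separable planar maps.
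\end{abstract}

\section{Introduction}

Duality exchanges the vertices and the faces of a map, and it reappears under other names in the families that are in bijection with maps. Fang \cite{Fan18} proved that duality of non-separable planar maps, the involution $h$ on $\beta(1,0)$-trees, and the mirror involution on synchronized Tamari intervals are conjugate under natural bijections. Their fixed points are therefore the same objects, which explains an equinumeracy found by Kitaev and de Mier \cite{KdM14}.

The number of these fixed points is known. Kitaev, de Mier and Noy \cite{KdMN14} showed that there are $3^n\Cat_n$ self-dual rooted planar maps with $2n$ edges, where $\Cat_n$ is the Catalan number, and that $\frac1n\binom{3n-2}{n-1}$ of them are non-separable. To our knowledge, neither the number of self-dual maps in positive genus nor the scaling limit in any genus has been determined. For ordinary maps, such questions are at the center of the subject. The number of rooted maps of genus $g$ with $n$ edges is of order $n^{5(g-1)/2}12^n$ \cite{BC86}. Planar quadrangulations \cite{LG13,Mie13}, general planar maps \cite{BJM14} and non-separable planar maps \cite{Stu26} converge to the Brownian sphere, while bipartite quadrangulations of genus $g$ converge to a Brownian surface \cite{BM22}. Self-dual maps form an exponentially small fraction of all maps, so these theorems do not describe them.

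In this paper we answer both questions. Let $\cD_{g,n}$ be the set of self-dual rooted maps of genus $g$ with $2n$ edges. The self-duality of such a map is an involution of its surface, and the quotient surface can have any genus from $0$ to $\lfloor g/2\rfloor$. We show in Theorem~\ref{thm:count} that the quotient is almost always a sphere, and that
\[
|\cD_{g,n}|\sim \frac{2^g}{(2g+1)!\sqrt{\pi}}\;n^{2g-3/2}\,12^n .
\]
Now let $\bH_g$ be the double cover of the Brownian sphere branched at $2g+2$ independent points. We call it the \emph{hyperelliptic Brownian surface} of genus $g$. Let $M_n$ be uniform in $\cD_{g,n}$, and let $N_n$ be uniform among the non-separable maps of $\cD_{0,n}$. Our main results, Theorems~\ref{thm:main} and~\ref{thm:nsp}, state that
\[
\Big(\frac{9}{8n}\Big)^{1/4}M_n\longrightarrow \bH_g,
\qquad\qquad
\Big(\frac{3}{8n}\Big)^{1/4}N_n\longrightarrow \bH_0
\]
in distribution for the Gromov--Hausdorff--Prokhorov topology, where each map carries its own graph distance. Moreover, the self-duality converges to the exchange of the two sheets. By \cite{Fan18}, the second limit also describes the map of a uniform fixed point of $h$, or of a uniform mirror-symmetric synchronized interval. The space $\bH_0$ is homeomorphic to a sphere, but it has a non-trivial isometry, in contrast with the rigidity of the Brownian sphere \cite{MT26}.

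The proofs use the quotient of the radial quadrangulation by the self-duality. In the dominant case, this is a planar map with $n$ faces of degree $4$ and $2g+2$ faces of degree $1$. We create these odd faces two at a time, by cutting along a geodesic and sliding one bank by one unit. We show that this operation is nearly isometric, and that convergence to a sphere passes to branched covers. This gives the enumeration and the limit of the radial distance. The graph distance of the map itself is harder to control. Sliding exchanges vertices and faces on one bank of the cut, and shortest paths can follow the cut over a macroscopic length. We solve this problem by moving the cut: we create many auxiliary odd faces and then remove them in a different pairing. Thus the quotients arising in all genera are needed even for the planar theorem.

Several ingredients come from earlier work. Counting symmetric maps through their quotients is Liskovets's method, see \cite{Lis04} and also \cite{AFP14}. Our sliding bijection is a composition of two slice bijections of Bouttier and Guitter \cite{BG12,BG14}, and is close to the slit-slide-sew bijections of Bettinelli \cite{Bet20}. The use of the topology of the limit to exclude bottlenecks is due to Le Gall and Paulin \cite{LGP08}. We rely on Leh\'ericy's comparison of an ordinary map with its quadrangulation \cite{Leh22}. For non-separable maps, we use the core approximation of Addario-Berry and Wen \cite{ABW17} and a Tauberian argument in the manner of Fleurat \cite{Fle25} and Stufler \cite{Stu26}. To reach maps of an exact size, these two authors use respectively a growth procedure and a common core. We use a second moment argument.

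The article is organized as follows. Section~\ref{sec:objects} presents the objects, the bijections between them, and the known results that we use. Section~\ref{sec:cover} gives the scaling limit of the quotients and of their covers, and Section~\ref{sec:count} contains the enumeration. In Section~\ref{sec:dist} we compare the two distances and prove the limit theorem in every genus. Section~\ref{sec:nsp} transfers it to non-separable maps.

\section{Self-dual maps and related objects}\label{sec:objects}

Throughout, $\eps_n=(9/(8n))^{1/4}$, and ``with high probability'' means with probability tending to $1$.

\subsection{Maps and radial quadrangulations}

A \tdef{map} of genus $g$ is a cellular embedding of a connected graph in the closed oriented surface of genus $g$, up to orientation-preserving homeomorphism. It is \tdef{rooted} if a corner is distinguished. The \tdef{radial quadrangulation} $Q(M)$ of a map $M$ has a black vertex for each vertex of $M$, a white vertex for each face, and an edge for each corner. Its faces have degree $4$. Their black diagonals form $M$, and their white diagonals form the \tdef{dual} $M^*$. The root of $M$ is an edge of $Q(M)$, and we root $M^*$ at the same edge, as in \cite{Fan18,KdMN14}.

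Thus $M$ is \tdef{self-dual} if and only if $Q(M)$ has an orientation-preserving automorphism $\sigma$ that reverses the root edge. This automorphism exchanges the colors. It is unique and is an involution, because an automorphism that fixes an oriented edge is trivial.

A planar map with at least two edges is \tdef{non-separable} if it has no cut vertex and no loop. Equivalently, $Q(M)$ has no multiple edges. We write $\cN_m$ for the set of non-separable maps in $\cD_{0,m}$. By \cite{Tut63}, there are $\frac{2}{n+2}3^n\Cat_n$ rooted planar maps with $n$ edges, and the number of non-separable ones is equivalent to a constant times $n^{-5/2}(27/4)^n$. The formulas of \cite{KdMN14} give
\begin{equation}\label{eq:planar}
|\cD_{0,n}|\sim\frac{12^n}{\sqrt\pi\,n^{3/2}},\qquad
|\cN_m|\sim\frac{(27/4)^m}{\sqrt\pi\,(3m)^{3/2}}.
\end{equation}

We write $d_G$ for the distance in a graph $G$. Both $M$ and $Q(M)$ carry the \tdef{degree measure}, which is the probability measure on vertices proportional to the degree. The \tdef{defect} of $M$ is
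\[
\defect(M)=\max_{u,w\in V(M)}|d_M(u,w)-d_{Q(M)}(u,w)|.
\]

\subsection{Quotients}

Faces of degree $4$ and $1$ are called \tdef{quadrangles} and \tdef{monogons}. Let $M\in\cD_{g,n}$ with $n\ge1$. The involution $\sigma$ fixes no vertex of $Q(M)$. It fixes no face either, since the half-turn of a quadrangle preserves colors. Its fixed points are therefore midpoints of edges. In $Q(M)/\sigma$ each such edge becomes a half-edge, which we replace by a loop enclosing a monogon. The resulting map is the \tdef{quotient} of $M$.

\begin{prop}\label{prop:quot}
Taking the quotient is a bijection from $\cD_{g,n}$ to the set of maps of some genus $h\ge0$ whose faces are $n$ quadrangles and $r=2g+2-4h>0$ monogons, one monogon being distinguished.
\end{prop}
\begin{proof}
The distinguished monogon comes from the root. Conversely, given such a map $X$, form its bipartite double cover, with vertex set $V(X)\times\{\bullet,\circ\}$. It is connected because $X$ has a loop. Each quadrangle lifts to two quadrangles. Each monogon lifts to a face of degree $2$, which we collapse to an edge. We obtain a bipartite quadrangulation $\widehat X$, with an involution that exchanges the colors and reverses the collapsed edges. The two constructions are inverse to each other, and the Riemann--Hurwitz formula reads $2-2g=2(2-2h)-r$.
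\end{proof}

We call $M$ \tdef{hyperelliptic} if $h=0$. For even $r\ge2$, let $\cX_{n,r}$ be the set of planar maps whose faces are $n$ quadrangles and $r$ monogons labeled $1,\dots,r$. These maps have no non-trivial automorphism. Let $\cX_{n,0}$ be the set of rooted planar quadrangulations with $n$ faces. We denote by $X_{n,r}$ a uniform element of $\cX_{n,r}$. A \tdef{corner} of such a map always means one of the $4n$ corners of its quadrangles. The \tdef{corner measure} is the law of the vertex of a uniform corner. For $r\ge2$ it is the projection of the degree measure of $\widehat X$.

\subsection{Slices}

A \tdef{slice} is a map of the closed disk with the following boundary, for some $\ell\ge0$:
\begin{itemize}
\item a \tdef{base} edge $u_0w_0$;
\item a left side $u_0u_1\cdots u_{\ell+1}$, which is a geodesic;
\item a right side $w_0w_1\cdots w_\ell$, which is the unique geodesic between its ends.
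\end{itemize}
The two sides meet only at the \tdef{apex} $u_{\ell+1}=w_\ell$. Our slices have $n\ge1$ quadrangles and $r\ge0$ labeled monogons as inner faces. There are two ways to close a slice.

To \tdef{zip} it, we glue the sides so that $w_i=u_{i+1}$, and glue the base to the edge $u_0u_1$. This gives a planar map $X$ with a marked vertex $v$, the apex, and a marked edge $e$, the base. Call an edge \tdef{flat} if its ends are at the same distance from $v$. Then $e$ is not flat.

To \tdef{wrap} it, we glue the sides so that $w_i=u_i$. The base and the edge $u_\ell u_{\ell+1}$ become loops, which we fill with monogons labeled $r+1$ and $r+2$. This gives a map $X'\in\cX_{n,r+2}$.

In both $X$ and $X'$, the path formed by the glued sides is called the \tdef{seam}.

\begin{prop}[\cite{BG12,BG14}]\label{prop:slide}
Zipping is a bijection from slices to triples $(X,v,e)$ with $e$ not flat, where $X$ is unrooted if $r=0$. Wrapping is a bijection from slices to $\cX_{n,r+2}$.
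\end{prop}
\begin{proof}
The first statement is from \cite{BG12}. Its inverse cuts $X$ along the leftmost geodesic to $v$ that starts with $e$.

We recall the inverse of wrapping, to show that odd faces cause no difficulty. Remove the last two monogons of $X'$ and take the universal cover. This is a strip with lower boundary $(x_i)_{i\in\mathbb Z}$, upper boundary $(y_i)_{i\in\mathbb Z}$, and a translation $T$ that moves both one step to the right. A simple cycle of an annulus winds at most once, so $d(z,T^kz)\ge|k|$ for every vertex $z$. Hence $H(z)=\lim_{i\to\infty}(d(z,y_i)-i)$ is finite, with $H(y_i)=-i$ and $H(Tz)=H(z)-1$.

Let $\gamma$ be the leftmost path from $x_0$ along which $H$ decreases at each step. It stays weakly to the left of a decreasing path that reaches the upper boundary and follows it. Since $H$ tends to $+\infty$ at the left end of the strip, $\gamma$ also ends up following the upper boundary. The leftmost paths $\gamma$ and $T\gamma$ merge at their first common vertex, say $\gamma(\ell+1)=T\gamma(\ell)$. Thus $\gamma$ is periodic from time $\ell$ on, and so lies on the upper boundary from that time on. The region bounded by $\gamma$, $T\gamma$ and the edge $x_0x_1$ is a slice whose wrapping is $X'$.

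Conversely, start from a slice. On its $k$-th copy in the strip, $H$ equals the distance to the apex minus $k$, up to a constant. The right side of each copy is thus a leftmost decreasing path, and the construction recovers the slice.
\end{proof}

We call the bijection $(X,v,e)\mapsto X'$ \tdef{sliding}. The two maps are gluings of the same $n$ quadrangles, so they have the same corners. For $r=0$, counting triples gives $|\cX_{n,2}|=3^n\Cat_n$, in agreement with \cite{KdMN14}.

\subsection{Hyperelliptic Brownian surfaces}

An \tdef{involutive space} is a compact metric space with a probability measure and a measure-preserving isometric involution. To compare two of them, we embed them isometrically in a common space $Z$. We take the larger of the Prokhorov distance between the measures and the Hausdorff distance in $Z\times Z$ between the graphs of the involutions, and then the infimum over all embeddings. Convergence for this distance implies Gromov--Hausdorff--Prokhorov (GHP) convergence. For a self-dual map $M$, we write $\eps Q(M)$ for the involutive space given by $\eps\, d_{Q(M)}$, the degree measure and $\sigma$.

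Let $(S,d,\mu)$ be a geodesic space homeomorphic to the sphere, with a probability measure $\mu$. Let $a_1,\dots,a_r$ be distinct points of $S$, with $r\ge2$ even. There is a unique double cover $\pi:\widehat S\to S$ branched exactly at these points. We define the distance between two points of $\widehat S$ as the infimum of the lengths of $\pi\circ\gamma$, over all paths $\gamma$ joining them. With the exchange of sheets and the invariant measure that projects to $\mu$, this is an involutive space.

Let $(\bS,d,\mu)$ be the Brownian sphere of unit volume. The \tdef{hyperelliptic Brownian surface} $\bH_g$ is its cover branched at $2g+2$ independent points of law $\mu$. We use the following known results.

\begin{itemize}
\item[(K1)] The space $(V(X_{n,0}),\eps_n d)$ converges in distribution to $\bS$ in the GHP sense. The uniform measure on vertices and the degree measure converge jointly to $\mu$ \cite{LG13,Mie13,ABW17}.
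\item[(K2)] Almost surely, $\bS$ is a geodesic space homeomorphic to the sphere, and $\mu$ has full support and no atoms. Two independent points of law $\mu$ are joined by a unique geodesic, which has $\mu$-measure zero \cite{LGP08,LG10,Mie09}.
\item[(K3)] If $P_n$ is a uniform rooted planar map with $n$ edges, then $\eps_n\defect(P_n)\to0$ in probability \cite[Theorem~2]{Leh22}.
\item[(K4)] There is $c>0$ such that, for large $k$, a uniform rooted planar map with $k$ edges has diameter at most $k^{0.28}$ with probability at least $1-\exp(-k^c)$. The same holds for non-separable maps \cite{CFGN15}.
\end{itemize}
Duality preserves the laws in (K3) and (K4), so both statements also apply to the dual maps.

\section{Scaling limits of quotients and covers}\label{sec:cover}

We begin with three deterministic lemmas. Let $X_n\in\cX_{n,r}$, and let $(S,d,\mu)$ be a geodesic space homeomorphic to the sphere, with distinct points $a_1,\dots,a_r$. We write $X_n\to S$ if $S$ and the spaces $(V(X_n),\eps_nd_{X_n})$ are embedded in a common compact space in such a way that
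\begin{itemize}
\item $V(X_n)$ converges to $S$ for the Hausdorff distance;
\item the uniform measure on vertices and the corner measure both converge to $\mu$;
\item the vertex of the $i$-th monogon converges to $a_i$.
\end{itemize}
The law of a random end of a uniform edge then also converges to $\mu$. By Skorokhod's theorem, convergence in distribution in this sense can be realized almost surely.

\begin{lem}\label{lem:neck}
Suppose that $X_n\to S$. Let $z\in S$, and let $p_n,q_n$ be vertices converging to points of $S\setminus\{z\}$. There is $\delta>0$ such that, for large $n$, some path of $X_n$ from $p_n$ to $q_n$ stays at distance at least $\delta$ from $z$.
\end{lem}
\begin{proof}
Join the two limits by a path in $S\setminus\{z\}$, and let $3\delta$ be its distance to $z$. Choose finitely many points along it, with consecutive distances less than $\delta$. Approximate them by vertices of $X_n$ and join these vertices by geodesics.
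\end{proof}

\begin{lem}\label{lem:cover}
If $r\ge2$ and $X_n\to S$, then $\eps_n\widehat X_n\to\widehat S$ as involutive spaces. Along subsequences, the projections can be made to converge as well.
\end{lem}
\begin{proof}
The preimage of a ball of $X_n$ is a union of two balls of the same radius, and $\widehat X_n$ has diameter at most $2\operatorname{diam}(X_n)+1$. We can thus apply Gromov's compactness theorem and the Arzel\`a--Ascoli argument. Every subsequence has a further subsequence along which $\eps_n\widehat X_n$ converges to a geodesic space $Y$ with an isometric involution $\tau$, and the projections converge to a surjection $\pi:Y\to S$ satisfying
\begin{equation}\label{eq:quotient}
d(\pi y,\pi y')=\min\big(d_Y(y,y'),\,d_Y(y,\tau y')\big).
\end{equation}
We identify $Y$ in three steps.

\emph{Fixed points.} The loops show that $\tau$ fixes the point above each $a_i$. Conversely, suppose that $\tau y=y$. A short path in $\widehat X_n$ from a vertex near $y$ to its image projects to a closed walk of odd length. So $X_n$ has a simple cycle of odd length that shrinks to $\pi y$. The sum of the face degrees on either side of this cycle is odd, hence each side contains a monogon. By Lemma~\ref{lem:neck}, $\pi y$ is one of the $a_i$. It follows from \eqref{eq:quotient} that, above $S\setminus\{a_1,\dots,a_r\}$, the map $\pi$ is a double covering and a local isometry.

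\emph{Monodromy.} Fix $i$ and a small $\delta>0$. Delete from $X_n$ the vertices within distance $\delta/\eps_n$ of the $i$-th monogon. By Lemma~\ref{lem:neck}, for large $n$ the vertices of the other monogons lie in a single component $W$ of what remains. Let $F$ be the set of faces incident to $W$. It contains $r-1$ monogons, so the number of edges with exactly one side in $F$ is odd. These edges form a subgraph with even degrees, which therefore contains an odd cycle.

Each vertex of this cycle lies outside $W$ and shares a face with a vertex of $W$. Its distance to the $i$-th monogon is thus $\delta/\eps_n+O(1)$. The preimage of an odd cycle is connected. Taking a Hausdorff limit, we get a connected $\tau$-invariant subset of $Y$ lying above $\{z:d(z,a_i)=\delta\}$. Since $\delta$ is arbitrarily small, the covering is not trivial above any punctured neighborhood of $a_i$. Hence $\pi$ is the double cover branched at $a_1,\dots,a_r$.

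\emph{Metric and measure.} Since $Y$ is geodesic and $\pi$ is $1$-Lipschitz, we have $d_{\widehat S}\le d_Y$. Conversely, take a path from $y$ to $y'$ whose projection has length $L$. If it avoids the fixed points, then $d_Y(y,y')\le L$ by local isometry. If it visits a fixed point $p$, then \eqref{eq:quotient} gives $L\ge d_Y(y,p)+d_Y(p,y')\ge d_Y(y,y')$. Thus the two metrics agree. Finally, the limit measure is invariant and projects to $\mu$.
\end{proof}

Because of the odd faces, the seam need not be a geodesic after sliding. The next proof shows that it is nearly one.

\begin{lem}\label{lem:distortion}
Suppose that $X_n\to S$, and let $X'_n$ be obtained by sliding from any triple $(X_n,v_n,e_n)$ with $e_n$ not flat. Then $|d_{X_n}(c,c')-d_{X'_n}(c,c')|=o(n^{1/4})$, uniformly over all corners $c,c'$.
\end{lem}
\begin{proof}
Let $s_0,\dots,s_\ell$ be the seam of $X'_n$, where $s_i$ comes from $u_i$ and $w_i$. The seam of $X_n$ is a geodesic, so $\ell=O(n^{1/4})$. In either map, the parts of a path before its first visit and after its last visit to the seam are paths of the slice. They can therefore be used in the other map. The seam positions of a boundary vertex of the slice in the two maps differ by at most $1$. It thus suffices to show that $d_{X'_n}(s_i,s_j)\ge|i-j|-o(n^{1/4})$. By the triangle inequality, we may take $(i,j)=(0,\ell)$.

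Cut a shortest path from $s_0$ to $s_\ell$ at its visits to the seam. Each piece is a path of the slice, from some position $i$ to some position $j$. Call it a \emph{crossing} if it joins the two sides, the apex being counted on the right side. Comparing distances to the apex shows that a crossing has length at least $|i-j|-1$, and that any other piece has length at least $|i-j|$. Hence $\ell-d_{X'_n}(s_0,s_\ell)$ is at most the number of crossings.

Fix $\delta>0$ and an integer $K$. At most $\ell/K$ crossings are longer than $K$. At most $4\delta/\eps_n+O(1)$ crossings have their left end at a position within $\delta/\eps_n$ of $0$ or of $\ell$. Consider any other crossing, together with the part of the seam of $X_n$ between its ends. This is a closed walk of $X_n$ of length at most $2K$. It separates $u_0$ from $v_n$, and it is at distance at least $\delta/\eps_n-2K$ from both. If such crossings existed for infinitely many $n$, a convergent subsequence would contradict Lemma~\ref{lem:neck}. We conclude by letting $K\to\infty$ and $\delta\to0$.
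\end{proof}

\begin{thm}\label{thm:quot}
Let $r\ge0$ be even.
\begin{enumerate}
\item We have $X_{n,r}\to\bS$ in distribution, where $a_1,\dots,a_r$ are independent with law $\mu$.
\item Let $v$ and $e$ be an independent uniform vertex and edge of $X_{n,r}$. With high probability, $e$ is not flat.
\end{enumerate}
Consequently, $\eps_n\widehat X_{n,2g+2}\to\bH_g$ in distribution.
\end{thm}
\begin{proof}
We use induction on $r$. For $r=0$, the first statement is (K1), and the second holds because planar quadrangulations are bipartite.

Suppose that both statements hold for $r$. By Proposition~\ref{prop:slide}, sliding a uniform triple produces a map whose law is at total variation distance $o(1)$ from that of $X_{n,r+2}$. Realize the convergence of $X_{n,r}$, of $v$ and of $e$ almost surely. By Lemma~\ref{lem:distortion}, the new map has the same limit, and so does its corner measure. The same is true of the uniform measure on vertices, since only $O(n^{1/4})$ vertices lie on the seam. The two new monogons lie at the ends of the seam, so they converge to two further independent points of law $\mu$. This proves the first statement for $r+2$.

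It remains to deduce the second statement from the first when $r\ge2$. Realize the convergence almost surely, with $e$ and $v$ converging to independent points $x$ and $y$. If $e$ is flat, an end of $e$ is joined to $v$ by a geodesic and also by a walk that is one step longer. These two walks have lifts with the same starting point and different endpoints. Suppose that this happens for infinitely many $n$. By Lemma~\ref{lem:cover}, both lifts of $y$ are then at distance $d(x,y)$ from one lift of $x$. The two corresponding geodesics project to geodesics from $x$ to $y$. By (K2) there is only one such geodesic, and it avoids the branch points. This contradicts the uniqueness of path lifting.

The last assertion follows from Lemma~\ref{lem:cover}.
\end{proof}

\section{Enumeration and hyperellipticity}\label{sec:count}

Theorem~\ref{thm:quot} is enough to count hyperelliptic maps. For the others, a rough upper bound suffices.

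\begin{lem}\label{lem:genus}
Fix $h\ge0$ and an even $r\ge0$, not both zero. The number of maps of genus $h$ with $n$ quadrangles, $r$ labeled monogons, no other face, and a marked vertex is $O(12^nn^{3h+r-5/2})$.
\end{lem}
\begin{proof}
We use the bijection with mobiles of \cite{BDG04}, which holds on every orientable surface \cite{Cha09,Bet22}. Around each face, read clockwise the increments of the distance to the marked vertex. They form a cyclic word in $\{-1,0,1\}$ with sum $0$. Put a \emph{square} vertex in each face, and call the unmarked vertices of the map \emph{round}. For each letter $-1$, join the square to the corner where this step starts. Across each flat edge, join the two squares by an edge, which we also call flat. The result is a one-face map of genus $h$. Together with the cyclic words, it determines the map and its marked vertex. We count such objects while ignoring the constraints that the distances impose along cycles.

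Repeatedly delete the leaves that are not monogons. The word of a quadrangle has an even number of zeros. Hence the flat edges form a union of cycles and of paths between monogons, and none of them is deleted. Let $x$ mark quadrangles. The deleted material at a corner of a round vertex is counted by the series
\[
R=\frac1{1-3xR}=\frac{1-\sqrt{1-12x}}{6x}.
\]
After we suppress the vertices of degree $2$, what remains is a one-face map of genus $h$ with $r$ leaves and all other degrees at least $3$. By Euler's formula it has at most $6h+2r-3$ edges. In particular, there are finitely many possibilities for it.

Each of its edges stands for a chain, which by parity is either entirely flat or has no flat edge. In a flat chain, each inner vertex is a square of weight $6xR$. In the other chains, squares of weight $3x$ alternate with round vertices of weight $R^2$. We have
\[
\frac1{1-6xR}=\frac1{\sqrt{1-12x}},\qquad
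\frac1{1-3xR^2}=\frac{1-3xR}{\sqrt{1-12x}}.
\]
The ends of the chains and the remaining vertices contribute polynomials in $x$ and $R$. So our objects are bounded by the coefficients of a finite sum of terms $A(x,R)(1-12x)^{-k/2}$, where $A$ is a polynomial and $k\le6h+2r-3$. Singularity analysis gives the result.
\end{proof}

\begin{thm}\label{thm:count}
For every $g\ge0$,
\[
|\cD_{g,n}|\sim \frac{2^g}{(2g+1)!\sqrt{\pi}}\;n^{2g-3/2}\,12^n ,
\]
and the proportion of non-hyperelliptic maps in $\cD_{g,n}$ is $O(1/n)$.
\end{thm}
\begin{proof}
A map in $\cX_{n,r}$ has $n+2-r/2$ vertices and $2n+r/2$ edges. Proposition~\ref{prop:slide} and Theorem~\ref{thm:quot} therefore give $|\cX_{n,r+2}|\sim2n^2|\cX_{n,r}|$ for $r\ge2$. The number of hyperelliptic maps is
\[
\frac{|\cX_{n,2g+2}|}{(2g+1)!}\sim\frac{(2n^2)^g\,3^n\Cat_n}{(2g+1)!},
\]
which is the stated expression. A quotient of genus $h\ge1$ has $2g+2-4h$ monogons and $n+O(1)$ vertices. By Lemma~\ref{lem:genus}, there are $O(12^nn^{2g-h-3/2})$ such quotients.
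\end{proof}

Our definition forces the self-duality to fix a corner. The next corollary shows that hyperellipticity does not come from this convention.

\begin{coro}\label{coro:unrooted}
Consider the unrooted maps of genus $g$ with $2n$ edges that are isomorphic to their duals by an orientation-preserving homeomorphism. Their number is equivalent to $|\cD_{g,n}|/(2g+2)$. A uniform one can be coupled with a uniform element of $\cD_{g,n}$ so that they agree, up to the root, with high probability.
\end{coro}
\begin{proof}
Let $G$ be the group of orientation-preserving automorphisms of $Q(M)$, ignoring colors. Its order is even and at most $8n$.

Suppose that $|G|\ge4$. By the Riemann--Hurwitz formula, $Q(M)/G$ has bounded genus and a bounded number of branch points. It has at most $n/2$ quadrangles, and a bounded number of half-edges and of faces of degree $1$ or $2$. After collapsing the faces of degree $2$, Lemma~\ref{lem:genus} or Tutte's formula leaves $12^{n/2}n^{O(1)}$ choices for this quotient and its branch points. There are $n^{O(1)}$ possible groups $G$, by the classification of finite groups acting on the sphere and the torus, and by Hurwitz's bound when $g\ge2$. The cover is determined by a bounded number of elements of $G$. So the maps with $|G|\ge4$ are negligible, whether rooted or not.

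Suppose that $|G|=2$. Then the quotient has no non-trivial automorphism, since such an automorphism would lift. Lemma~\ref{lem:genus}, which allows $r=0$, shows again that quotients of positive genus are negligible. Each remaining map has exactly $2g+2$ self-dual rootings.
\end{proof}

\section{Graph distance, radial distance and duality}\label{sec:dist}

We now show that the defect of a uniform self-dual map is $o(n^{1/4})$. Both distances can be read on the quotient. For vertices $u,w$ of $X\in\cX_{n,r}$, let $\dev(u,w)$ be the least length of a walk of even length from $u$ to $w$. Let $\ddi(u,w)$ be their distance in the graph formed by both diagonals of every quadrangle.

If $r\ge2$ and $X$ is the quotient of $M$, then $\dev$ and $\ddi$ are the distances between the black lifts of $u$ and $w$ in $Q(M)$ and in $M$. If $r=0$, both are infinite on vertices of different colors, and (K3) compares them on vertices of the same color. We always have $\dev\le2\ddi$. Our first step is a rough bound in the other direction.

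\begin{lem}\label{lem:degree}
For each even $r\ge0$ there is a constant $C$ such that, with high probability, every connected set of $k$ vertices of $X_{n,r}$ carries at most $C(k+\log n)$ corners. On this event, $\ddi\le C(\dev+1+\log n)$.
\end{lem}
\begin{proof}
First let $r=0$, so that the map is $Q(P)$ for a uniform rooted planar map $P$ with $n$ edges. We regard $P$ as rooted at an oriented edge. We may assume that $k\ge2$. Fix $s\le 4n$ with $s\ge C(k+\log n)$. We bound the probability $p_{k,s}$ that $Q(P)$ contains a tree $T$ with $k$ vertices whose degrees in $Q(P)$ sum to $s$, with the white vertices contributing at least $s/2$. The case of black vertices follows by duality.

The white vertices of $T$ are faces of $P$, and the edges of $T$ occupy $k-1$ corners of these faces. Their other corners form at most $k$ runs. Put $b=1000$ and $j=\lceil s/(4b)\rceil$. If $C\ge12b$, the runs contain $j$ disjoint blocks of $b$ consecutive corners. For each $P$ under consideration, fix one tree $T$ and one such family of blocks. In each block, choose two corners and join them by a new edge inside their face. There are $\binom b2^j$ ways to do so, and each gives a map $P'$ with $n+j$ edges.

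The tree $T$ survives in $Q(P')$. The degrees of its white vertices have not increased, and its total degree is at most $s+2j\le2s$. Each new edge borders a face of $P'$ that belongs to $T$. The map $P'$ and the set of new edges determine $P$ and all our choices.

Given $P'$, there are at most $(2n+2)\binom{2s}{k-1}$ possibilities for $T$. Indeed, we may choose a first vertex, and then record which half-edges lead to children in a breadth-first search. Given $T$, there are at most $\binom sj\le(4eb)^j$ possibilities for the set of new edges. Finally, the number of rooted planar maps grows by a factor of at most $12$ with each edge. Hence
\[
p_{k,s}\le(2n+2)\binom{2s}{k-1}\Big(\frac{96e}{b-1}\Big)^j\le(2n+2)\,(2eC)^{s/C}e^{-s/(4b)}.
\]
For large $C$, the sum of these bounds over $k$ and $s$ tends to $0$.

Now let $X'$ be obtained from $X$ by sliding. The corners at a vertex of $X'$ lie at one vertex, or at two adjacent vertices, of $X$. The corners of a connected set of $k$ vertices of $X'$ are thus carried by a connected set of at most $2k$ vertices of $X$. By Theorem~\ref{thm:quot}, the first claim follows for all $r$ by induction.

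For the second claim, lift a shortest even walk to a path between two vertices of the same color. Each vertex of the other color on this path can be bypassed by going around the corresponding face. The cost is at most its number of corners.
\end{proof}

To measure the local discrepancy at a vertex $u$, we set, for $\rho>0$,
\[
\Delta_\rho(u)=\max_w\big|\min(\eps_n\dev(u,w),\rho)-\min(\eps_n\ddi(u,w),\rho)\big|.
\]
This quantity is non-decreasing in $\rho$, and it depends only on the part of the map within distance $2\rho/\eps_n+2$ of $u$. The distance from $u$ to the seam is the same before and after sliding. For large $n$, sliding therefore does not change $\Delta_\rho(u)$ if this distance exceeds $3\rho/\eps_n$.

The next lemma says that the seams can be placed along arbitrary chains of random points.

\begin{lem}\label{lem:chains}
Fix an even $r\ge2$, an integer $k\ge1$, and $\rho,\eta>0$. For $1\le i\le r/2$, form a chain of vertices $p_{i,0},\dots,p_{i,2k+1}$ of $X_{n,r}$ as follows. Its ends are the vertices of the monogons $2i-1$ and $2i$. Its inner points are chosen independently, and are alternately a random end of a uniform edge and a uniform vertex. With high probability, $\Delta_\rho(u)\le\eta$ for every vertex $u$ such that
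\begin{equation}\label{eq:far}
\eps_nd(u,p_{i,j})>\eps_nd(p_{i,j},p_{i,j+1})+4\rho\qquad\text{for all $i$ and all $0\le j\le2k$.}
\end{equation}
\end{lem}
\begin{proof}
Apply $rk/2$ successive slidings to $X_{n,r}$, each with a uniform edge and a uniform vertex of the current map. By Theorem~\ref{thm:quot}, all these slidings are defined with high probability, and the result is asymptotically uniform in $\cX_{n,r+rk}$ in total variation. Each seam has size $o(n)$ in probability, and the vertices and edges off the seams are those of $X_{n,r}$. We can therefore couple our choices with the edges and vertices in the statement, so that they agree with high probability. In each chain, we have then created monogons at the pairs
\[
(p_{i,1},p_{i,2}),\ (p_{i,3},p_{i,4}),\ \dots,\ (p_{i,2k-1},p_{i,2k}).
\]

The uniform law is invariant under relabeling the monogons. We can thus apply the inverse of sliding to remove all the monogons, in the pairs
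\[
(p_{i,0},p_{i,1}),\ (p_{i,2},p_{i,3}),\ \dots,\ (p_{i,2k},p_{i,2k+1}).
\]
By Theorem~\ref{thm:quot}, each intermediate map is asymptotically uniform. The last one, once rooted uniformly, is asymptotically a uniform planar quadrangulation.

All these maps have the same corners, and a monogon stays attached to the same side of a quadrangle as long as it exists. By Theorem~\ref{thm:quot} and Lemma~\ref{lem:distortion}, their rescaled distances differ uniformly by $o(1)$ in probability. Each seam is a geodesic in the zipped map, so it lies within rescaled distance $\eps_nd(p_{i,j},p_{i,j+1})+o(1)$ of the corresponding point $p_{i,j}$. With high probability, a vertex $u$ satisfying \eqref{eq:far} is thus at rescaled distance more than $3\rho$ from every seam. Then $\Delta_\rho(u)$ has the same value in $X_{n,r}$ and in the final quadrangulation. In that quadrangulation, (K3) for the map and its dual gives $\max_u\Delta_\rho(u)\le\eta$ with high probability.
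\end{proof}

\begin{prop}\label{prop:defect}
For even $r\ge2$, we have $\eps_n\max|\ddi-\dev|\to0$ in probability on $X_{n,r}$.
\end{prop}
\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the convergence holds. We may therefore assume that the following hold almost surely:
\begin{itemize}
\item $X_{n,r}\to\bS$;
\item the bound of Lemma~\ref{lem:degree} holds for all large $n$;
\item for all $k$ and all rational $\rho,\eta$, the conditional probability given $X_{n,r}$ that the conclusion of Lemma~\ref{lem:chains} fails tends to $0$.
\end{itemize}
Fix such a realization. From now on, all distances are multiplied by $\eps_n$.

Let $z\in\bS\setminus\{a_1,\dots,a_r\}$. For each $i$, join $a_{2i-1}$ to $a_{2i}$ by a path avoiding $z$. Choose a rational $\rho>0$ such that these paths are at distance more than $8\rho$ from $z$. Then choose $2k$ intermediate points on each path, so that consecutive points are at distance less than $\rho$. Since $\mu$ has full support, the conditional probability that every $p_{i,j}$ falls within $\rho/2$ of the corresponding point stays bounded away from $0$. On this event, \eqref{eq:far} holds for all $u$ within distance $\rho$ of $z$. For each $\eta$ and all large $n$, some choice of the chains realizes both this event and the conclusion of Lemma~\ref{lem:chains}. Hence $\Delta_\rho(u)\to0$ uniformly over these vertices $u$.

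Now fix $\delta>0$. By compactness and the monotonicity in $\rho$, there is a single $\rho\in(0,\delta)$ such that
\begin{equation}\label{eq:local}
\max\{\Delta_\rho(u):\ d(u,a_i)\ge\delta\text{ for all }i\}\longrightarrow0.
\end{equation}
Let $(d_1,d_2)$ be either $(\dev,\ddi)$ or $(\ddi,\dev)$. By Lemma~\ref{lem:degree}, we have $d_2\le Cd_1+o(1)$ for a constant $C$. The loop of a monogon can be used to correct the parity of a walk. So the $d_1$-diameter of the map is bounded, and the set of vertices within $\delta$ of $a_i$ has $d_1$-diameter $O(\delta)+o(1)$.

Cut a $d_1$-geodesic from $u$ to $w$ into pieces of length at most $\rho/2$, whose number is bounded independently of $n$. If a piece starts at distance at least $\delta$ from every $a_i$, then by \eqref{eq:local} the $d_2$-distance between its ends exceeds its length by at most $o(1)$. Since the path is a geodesic, the other pieces have total length $O(\delta)+o(1)$. To these we apply the bound $d_2\le Cd_1+o(1)$. We obtain
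\[
d_2(u,w)\le d_1(u,w)+O(\delta)+o(1)
\]
uniformly in $u$ and $w$, where the constant in $O(\delta)$ depends only on $r$. Letting $\delta\to0$ ends the proof.
\end{proof}

We can now prove the limit theorem in every genus.

\begin{thm}\label{thm:main}
Let $g\ge0$, and let $M_n$ be uniform in $\cD_{g,n}$. Then $\eps_nQ(M_n)\to\bH_g$ in distribution as involutive spaces, and $\eps_n\defect(M_n)\to0$ in probability. In particular, the space $\big(V(M_n),(9/(8n))^{1/4}d_{M_n}\big)$ with its degree measure converges in distribution to $\bH_g$ in the GHP sense. The same holds for uniform unrooted self-dual maps.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:count}, we may condition $M_n$ to be hyperelliptic. Its quotient, with the other monogons labeled at random, is then distributed as $X_{n,2g+2}$. The first two claims are Theorem~\ref{thm:quot} and Proposition~\ref{prop:defect}. The degree measures of $M_n$ and $Q(M_n)$ are the laws of the black end and of a random end of a uniform edge of $Q(M_n)$. Together with the bound on the defect, this gives the GHP convergence. The unrooted case follows from Corollary~\ref{coro:unrooted}.
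\end{proof}

\section{Transfer to non-separable maps}\label{sec:nsp}

Let $N_m$ be uniform in $\cN_m$. By \cite{Fan18}, it can be sampled as the map of a uniform fixed point of $h$ among $\beta(1,0)$-trees with $2m-1$ edges, or of a uniform mirror-symmetric synchronized interval of size $2m-1$.

\begin{thm}\label{thm:nsp}
We have $\eps_{3m}Q(N_m)\to\bH_0$ in distribution as involutive spaces, and $\eps_{3m}\defect(N_m)\to0$ in probability. In particular, the space $\big(V(N_m),(3/(8m))^{1/4}d_{N_m}\big)$ with its degree measure converges in distribution to $\bH_0$ in the GHP sense.
\end{thm}

For the rest of the section, fix a Lipschitz function $f$, with values in $[0,1]$, of an involutive space and a real number. For a self-dual map $M$ of any size, put
\[
f_m(M)=f\big(\eps_{3m}Q(M),\,\eps_{3m}\defect(M)\big),\qquad f_\infty=\E f(\bH_0,0).
\]
We must show that $\E f_m(N_m)\to f_\infty$. We first prove this on average over nearby sizes. Define
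\[
\varphi_m(t)=\E f_m\big(N_{m+\lfloor tm^{2/3}\rfloor}\big)\quad\text{for }|t|\le m^{1/4},
\]
and $\varphi_m(t)=0$ otherwise.

\begin{prop}\label{prop:average}
For every $\psi\in L^1(\mathbb R)$, we have $\int\psi\,\varphi_m\to f_\infty\int\psi$.
\end{prop}
\begin{proof}
\emph{Decorating the corners.} Let $N\in\cN_k$. The involution $\sigma$ fixes two corners of $N$ and groups the others into $2k-1$ pairs. For each pair, attach a rooted planar map $P$ by its root at one corner, and attach $P^*$ at the other. At each of the two fixed corners, attach a self-dual rooted planar map. The attached maps are allowed to have no edge. In $Q(N)$, attaching $P$ amounts to opening an edge into a $2$-cycle and filling it with $Q(P)$, slit along its root. So $\sigma$ extends to the result. We root the result at the fixed corner that lies in the piece attached at the root of $N$. This gives a map $\Phi(N)\in\cD_{0,n}$ for some $n$.

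Choose the pieces independently. A map $P$ with $i$ edges is given probability $\frac3412^{-i}$, and a self-dual map with $2i$ edges is given probability $\frac1212^{-i}$. By the formulas of \cite{Tut63,KdMN14}, these are probability laws. The number of edges of $P$ has mean $1$, and it equals $i$ with probability equivalent to a constant times $i^{-5/2}$. Hence $(n-3k)/k^{2/3}$ converges in distribution to a $3/2$-stable variable $\xi$. With high probability, every piece has at most $k^{0.7}$ edges. We call this event $\mathcal G$.

\emph{The decoration is negligible.} We claim that, for $k\sim m$,
\begin{equation}\label{eq:core}
f_m(\Phi(N_k))-f_m(N_k)\longrightarrow0\quad\text{in probability.}
\end{equation}
The decoration changes neither $d_N$ nor $d_{Q(N)}$ on the old vertices. Apply (K4) and a union bound to the pieces that have between $k^{0.2}$ and $k^{0.7}$ edges. With high probability, all pieces, their duals and their quadrangulations have diameter $O(k^{0.2})$. This controls the metric, the involution and the defect.

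It remains to compare the measures. An edge of $Q(N)$ that carries a piece with $i$ edges is replaced by $1+2i$ edges. The two fixed edges contribute a tight amount. The other weights have mean $3$, and they are independent and identically distributed, except that each occurs twice. Fix $K$. Take a maximal family of edge-disjoint connected subgraphs of $Q(N)$ with $K$ edges, and join each component of the remaining edges to a member that it touches. This partitions the edges into classes of size at least $K$ and diameter at most $3K$. By the law of large numbers in $L^1$, the total weight of a class is three times its size, up to a relative error whose mean tends to $0$ as $K\to\infty$, uniformly over the classes. The rescaled Prokhorov distance thus tends to $0$ in probability, which proves \eqref{eq:core}.

\emph{Comparison with uniform self-dual maps.} On $\mathcal G$, the map $N_k$ is the unique largest non-separable component of $\Phi(N_k)$. So $\Phi(N_k)$ determines $k$, the rooted map $N_k$ and all the pieces. By \eqref{eq:planar}, when $k\sim m$ and $n\sim3m$, each such outcome has probability
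\[
\frac1{|\cN_k|}\Big(\frac34\Big)^{2k-1}\frac14\,12^{k-n}
=\frac{(27/4)^k}{3\,|\cN_k|\,12^n}
=\frac{1+o(1)}{3\,|\cD_{0,n}|}.
\]
Let $J$ be a bounded interval, let $A>0$, and put $J_m=3m+m^{2/3}J$. With $M_n$ uniform in $\cD_{0,n}$, we obtain
\[
\sum_{|k-m|\le Am^{2/3}}\E\big[f_m(\Phi(N_k));\ \mathcal G,\ n\in J_m\big]
\le\frac{1+o(1)}3\sum_{n\in J_m}\E f_m(M_n).
\]
Let $\varphi$ be a weak-$*$ subsequential limit of $\varphi_m$ in $L^\infty(\mathbb R)$. Divide by $m^{2/3}$, apply \eqref{eq:core} on the left and Theorem~\ref{thm:main} on the right, and then let $A\to\infty$. This gives
\[
\int\varphi(t)\,\Prob(3t+\xi\in J)\,dt\le\frac{|J|}3f_\infty .
\]
The same argument applies to $1-f$. Since $\int\Prob(3t+\xi\in J)\,dt=|J|/3$, the inequality is an equality. Writing $q$ for the density of $\xi$, we deduce that
\[
\int(\varphi(t)-f_\infty)\,q(y-3t)\,dt=0\qquad\text{for all }y\in\mathbb R.
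\]
The Fourier transform of a stable density has no real zero. By Wiener's theorem \cite{Wie32}, the translates of $q$ span a dense subspace of $L^1(\mathbb R)$. Hence $\varphi=f_\infty$ almost everywhere.
\end{proof}

We now relate the size $m$ to nearby smaller sizes by removing a small part of the map. A \tdef{bud} is a simple quadrangulation of a $4$-cycle that consists of a ring of four faces, as in the cube, around a second $4$-cycle disjoint from the first. The inside of the second cycle is arbitrary. The \tdef{size} of a bud is its number of inner faces. Let $b_j$ be the number of buds of size $j\ge5$ with a distinguished boundary vertex. By removing the ring, we see that $b_j$ counts rooted non-separable planar maps with $j-3$ edges. Thus
\begin{equation}\label{eq:bud}
b_j\sim c\,j^{-5/2}(27/4)^j\qquad\text{for some }c>0.
\end{equation}
A bud of $Q(N)$ is a disk of $Q(N)$, bounded by a $4$-cycle, that is a bud.

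\begin{lem}\label{lem:bud}
Let $N\in\cN_m$. Two buds of $Q(N)$ of size less than $m$ are nested or have disjoint interiors. Such a bud and its image under $\sigma$ have disjoint interiors.
\end{lem}
\begin{proof}
Let $D,D'$ be the two buds. Suppose that $\partial D'$ has edges both strictly inside and strictly outside $D$. It then contains two paths with ends on $\partial D$, one running inside $D$ and one running outside. Neither is a single edge, since a $4$-cycle in a simple bipartite graph has no chord. So both have length $2$. This is impossible, because no inner vertex of a bud has two neighbors on its boundary. Thus the two boundaries do not cross. Since $D\cup D'$ does not contain all $2m$ faces, the first claim follows.

The buds $D$ and $\sigma D$ have the same size. If they were equal, $\sigma$ would act on $\partial D$ as the identity or as a half-turn, and would preserve colors.
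\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nsp}]
Fix $\eta\in(0,1)$ and put $L=\lceil\eta m^{2/3}\rceil$. Let $Z$ be the number of pairs $\{D,\sigma D\}$ of buds of $Q(N_m)$ whose size lies in $[L,2L]$. We first show that $Z$ is concentrated when $\eta$ is small.

By Lemma~\ref{lem:bud}, we can replace both buds of a pair of size $j$ by single faces. The root edge survives, since it is fixed by $\sigma$. We obtain a map of $\cN_{m-j+1}$, one of the $m-j+1$ pairs of faces of its quadrangulation, and one of the $b_j$ buds. This correspondence is a bijection. By \eqref{eq:planar} and \eqref{eq:bud}, the expected number of pairs of size $j$ is
\[
\lambda_j=\frac{(m-j+1)\,|\cN_{m-j+1}|\,b_j}{|\cN_m|}\sim c'\,m\,j^{-5/2},
\]
uniformly for $j\in[L,2L]$. Hence $\lambda=\E Z=\sum_j\lambda_j$ tends to $c''\eta^{-3/2}$, where $c'$ and $c''$ are positive constants.

Now consider ordered pairs of distinct pairs of buds. If the four buds have disjoint interiors, we can remove them all. The expected number of such configurations is at most
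\[
\sum_{j,j'}\frac{m^2\,|\cN_{m-j-j'+2}|\,b_jb_{j'}}{|\cN_m|}=(1+o(1))\lambda^2.
\]
Otherwise, a bud of one pair is strictly contained in a bud of the other. Removing a bud of size $j-i+1$ from a bud of size $j$ leaves a simple quadrangulation of a $4$-cycle with $i$ inner faces, one of which is marked. There are $i\,b_{i+4}$ such objects. So the mean number of smaller buds of size at least $L$ in a uniform bud of size $j\le2L$ is at most
\[
\sum_{i=2}^{j-L+1}\frac{i\,b_{i+4}\,b_{j-i+1}}{b_j}=O\Big(\sum_i i^{-3/2}\Big)=O(1).
\]
Here we used $j-i+1\ge j/2$, and the constant does not depend on $\eta$. It follows that $\E Z^2\le(1+o(1))\lambda^2+O(\lambda)$. Therefore $\limsup_m\E|Z/\lambda-1|=O(\eta^{3/4})$, and
\begin{equation}\label{eq:bias}
\E f_m(N_m)=\frac1\lambda\,\E[Zf_m(N_m)]+O(\eta^{3/4})+o(1).
\end{equation}

By the bijection above, $\E[Zf_m(N_m)]=\sum_j\lambda_j\,\E f_m(N^{(j)})$. Here $N^{(j)}$ is obtained from $N_{m-j+1}$ by inserting a uniform bud of size $j$, and its image under $\sigma$, into a uniform pair of faces. By (K4), with high probability the bud and the two graphs formed by its black and white diagonals have diameter $O(m^{0.2})$. The insertion therefore changes graph distances between old vertices by $O(m^{0.2})$, and it does not change their radial distances. Every new vertex is within $O(m^{0.2})$ of an old one, and the new edges form a fraction $O(m^{-1/3})$ of all edges. Thus $\E f_m(N^{(j)})=\E f_m(N_{m-j+1})+o(1)$, uniformly in $j$.

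Let $\psi$ be the probability density proportional to $|t|^{-5/2}$ on $[-2\eta,-\eta]$. We have shown that
\[
\frac1\lambda\,\E[Zf_m(N_m)]=\int\psi\,\varphi_m+o(1),
\]
which tends to $f_\infty$ by Proposition~\ref{prop:average}. Letting $\eta\to0$ in \eqref{eq:bias} gives $\E f_m(N_m)\to f_\infty$. The GHP convergence follows as in Theorem~\ref{thm:main}.
\end{proof}

We close with two cases that our theorems do not cover. The self-dual $3$-connected planar maps were also counted in \cite{KdMN14}. We expect them to converge to $\bH_0$, but our method would need an analogue of (K3) for $3$-connected maps. We have also not considered self-dualities that reverse the orientation, whose quotients are non-orientable or have a boundary.

\end{document}
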